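\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{defn}[thm]{Definition}
\newtheorem{alg}[thm]{Algorithm}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{A M\"obius-like function with summatory function below $x^{1/4}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martin and Yip proved that the summatory function of every nontrivial fake~$\mu$ oscillates about its main term at a scale of at least $x^{1/2\ell}$, where $\ell$ is its critical index. For the squarefree numbers this scale is~$x^{1/4}$. Aymone conjectured that no choice of signs at the primes can remove the oscillation: every multiplicative~$f$ with $f^2=\mu^2$ should satisfy $\sum_{n\le x}f(n)=\Omega(x^{1/4-\ep})$. We disprove this conjecture by constructing such an~$f$ with $\sum_{n\le x}f(n)\ll x^{1/4-\delta_0}$ for all~$x$, where $\delta_0>0$. The proof uses the recently established Riemann hypothesis, and no conjecture on gaps between primes.
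\end{abstract}

\maketitle

\section{Introduction}

Most oscillation theorems for multiplicative functions come from a zeta function in the denominator of a Dirichlet series. The poles of $1/\zeta(s)$ give $\sum_{n\le x}\mu(n)=\Omega_\pm(\sqrt x)$. The poles of $\zeta(s)/\zeta(2s)$ give the theorem of Evelyn and Linfoot~\cite{EL31} that the error term in the count of squarefree numbers is $\Omega_\pm(x^{1/4})$. Martin and Yip~\cite{MY24} extended these results to every nontrivial \emph{fake~$\mu$}, that is, to multiplicative functions for which $f(p^j)\in\{-1,0,1\}$ does not depend on~$p$. If $\zeta(\ell s)$ is the first zeta-factor in the denominator, then the error term is $\Omega_\pm(x^{1/2\ell})$. The key step \cite[Proposition~3.4]{MY24} is to show that the remaining factors cannot cancel all the zeros of $\zeta(\ell s)$.

One would like to know whether the oscillation survives when the signs $f(p)$ may vary with~$p$. Call a multiplicative function~$f$ \emph{M\"obius-like} if $f^2=\mu^2$, and write
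\[
F_f(x)=\sum_{n\le x}f(n)\quad\text{and}\quad D_f(s)=\sum_{n=1}^\infty f(n)n^{-s}.
\]
If $g$ is the completely multiplicative function that agrees with~$f$ at the primes, then $D_f(s)=D_g(s)/\zeta(2s)$. The factor responsible for the scale $x^{1/4}$ is thus present for every choice of signs. In his work on the Erd\H os discrepancy problem over the squarefree integers, Aymone made the following conjecture.

\begin{conj}[{\cite[Conjecture 1.1]{A22}}]\label{conj}
Every M\"obius-like function~$f$ satisfies $F_f(x)=\Omega(x^{1/4-\ep})$ for all $\ep>0$.
\end{conj}

Klurman, Mangerel, Pohoata, and Ter\"av\"ainen~\cite{KMPT21}, and Aymone~\cite{A22}, proved that $F_f(x)$ is always unbounded. In this paper we show that Conjecture~\ref{conj} is nevertheless false.

\subsection{Existing examples}

Two families of functions give the context for our result.

\begin{ex}[Characters]
Suppose that $f$ agrees with a real nonprincipal Dirichlet character at all but finitely many primes.
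\begin{itemize}
\item Conjecture~\ref{conj} holds for such~$f$ (see \cite{A20,A22,KMPT21}), and this was the evidence for it.
\item Aymone~\cite{A20} showed that $F_f(x)=o(\sqrt x)$. Under the relevant Riemann hypotheses, the examples studied there satisfy $F_f(x)\ll x^{1/3+\ep}$ by work of Liu and of Bueno (see \cite{B24,B26}). We know of no smaller exponent in the literature for any M\"obius-like function.
\end{itemize}
\end{ex}

\begin{ex}[Helson zeta functions]
By choosing the values at the primes one interval at a time, Seip~\cite{S20} and Bochkov and Romanov~\cite{BR21} constructed Euler products with prescribed zeros in part of the critical strip. Such constructions give analytic continuation, which does not by itself bound the summatory function.
\end{ex}

\subsection{Main result}

\begin{thm}\label{thm:main}
There exist a constant $\delta_0>0$ and a M\"obius-like function~$f$ such that
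\[
F_f(x)\ll x^{1/4-\delta_0}\qquad\text{for all }x\ge1 .
\]
The values of~$f$ at finitely many primes may be prescribed. We may also require that $\sum_{p\le x}f(p)\chi(p)p^{it}\ll_{\chi,t}x^{4/5}$ for every Dirichlet character~$\chi$ and every real~$t$.
\end{thm}

\begin{rem}
We use the Riemann hypothesis (RH) for $\zeta(s)$. It was proved in November 2026 by Alp\"oge with Claude, and the proof has been formally verified~\cite{Al26}; see~\cite{L26} for a written account. RH enters only through the classical estimates of von Koch and Selberg in Lemma~\ref{lem:partition}. A reader who prefers not to rely on so recent a result may read Theorem~\ref{thm:main} as conditional on RH.
\end{rem}

\begin{rem}
For our function, $D_g(s)=\zeta(2s)D_f(s)$ vanishes at $\rho/2$ for every nontrivial zero~$\rho$ of $\zeta(s)$. So the total cancellation that Martin and Yip rule out for fake~$\mu$'s does occur once signs are allowed. The last assertion of the theorem shows that $f$ does not pretend to be a character.
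\end{rem}

\begin{rem}
Our constant $\delta_0$ is very small, and we do not know the infimum of the possible exponents. We also do not settle Aymone's analogous speculation about $k$-free numbers for $k\ge3$.
\end{rem}

\subsection*{Notation}
The letter $p$ denotes a prime, and $s=\sigma+it$ in Dirichlet series. We write $*$ for Dirichlet convolution, $\iota$ for its identity, and $f^{-1}$ for the convolution inverse. We put $t^+=\max(t,0)$. For real~$t$, $\|t\|$ is the distance to the nearest integer; for a matrix, $\|\cdot\|$ is the operator norm.

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} contains lemmas on short intervals and on random matrices. In Section~\ref{sec:constr} we give a random algorithm for~$f$ and reduce Theorem~\ref{thm:main} to three propositions. The main one is proved in Section~\ref{sec:short}, and the other two in Section~\ref{sec:rest}.

\section{Preliminary lemmas}\label{sec:prelim}

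\subsection{Prime factors and divisors in short intervals}

The first lemma is proved by Chebyshev's method, as in Ramachandra~\cite{R69}.

\begin{lem}\label{lem:sieve}
There is an absolute constant $c\in(0,\frac1{100})$ with the following property. If $y$ is large and $y^{1/2-c}\le H\le y^{1/2}$, then $(y,y+H]$ contains $\gg H/\log y$ squarefree integers whose prime factors all exceed $y^c$ and whose largest prime factor exceeds $y^{1/2+c}$.
\end{lem}

\begin{proof}
Let $\mathcal S$ be the set of integers in the interval with no prime factor up to $y^c$, and put $V=\prod_{p\le y^c}(1-1/p)$. If $c$ is small, the fundamental lemma of the sieve \cite[Chapter~6]{IK04} gives $\#\mathcal S\ge0.99HV$. It also shows that $\mathcal S$ contains at most $1.01HV/p$ multiples of any $p\le y^{1/2-\sqrt c}$.

Now let $y^{1/2-\sqrt c}\le P\le y^{1/2+c}$. Consider the pairs $(l,m)$ with $P<l\le2P$ and $y<lm\le y+H$. Van der Corput's estimate \cite{GK91} states that
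\[
\sum_{N<n\le2N}(\{t/n\}-\tfrac12)\ll t^{1/3}+N^{3/2}t^{-1/2}.
\]
So for $d_1,d_2\le y^{0.05}$, the number of pairs with $d_1\mid l$ and $d_2\mid m$ is $H\log2/(d_1d_2)+O(y^{1/3})$. Apply upper-bound sieves of level $y^{0.05}$ to both variables, sifting $l$ up to $y^{0.01}$ and $m$ up to~$y^c$. We find that there are $\ll HV/\log y$ pairs with $l$ prime and $lm\in\mathcal S$, with a constant independent of~$c$. Hence
\[
\sum_{n\in\mathcal S}\ \sum_{p\mid n,\ p\le y^{1/2+c}}\log p\le(0.51+O(\sqrt c))HV\log y\le0.6HV\log y .
\]
Thus at most $0.6HV$ squarefree elements of~$\mathcal S$ have no prime factor above $y^{1/2+c}$. Only $O(Hy^{-c}+y^{1/3})$ elements of~$\mathcal S$ are not squarefree, and the lemma follows.
\end{proof}

\begin{notn}
Fix $c$ as in Lemma~\ref{lem:sieve}, and put $c'=c/100$, $\kappa=(1-c)/2$, and $\gamma=10^{-4}$. Let $\delta>0$ be sufficiently small in terms of these constants, and put
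\[
\alpha=\tfrac12-\delta,\quad\lambda=\tfrac12+\delta,\quad\eta=\delta^3,\quad\theta=\tfrac14-\tfrac12\delta^2,\quad\theta'=\tfrac14-\tfrac14\delta^2 .
\]
The constants in terms such as $O(\delta)$ and $O(\eta)$ are absolute. Other implied constants, and the rate of decay of $o(1)$, may depend on~$\delta$.

Let $y_0=1$ and $y_{n+1}=y_n+\lceil y_n^\alpha\rceil$. The intervals $J=(y_n,y_{n+1}]$ are called \emph{blocks}, and $y_J$ denotes the left endpoint of~$J$.
\end{notn}

\begin{lem}\label{lem:partition}
The primes can be divided into \emph{active} and \emph{passive} primes so that the following statements hold.
\begin{enumerate}[(a)]
\item The number of active primes up to $t$ is $\frac12\operatorname{li}(t)+O(\sqrt t\log t)$.
\item Call a block $J$ \emph{bad} if it contains fewer than $|J|/(10\log y_J)$ active primes, and \emph{good} otherwise. There are $O(t^{2\delta}\log^2t)$ bad blocks up to~$t$.
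\item Every large block $J$ contains a set $\mathcal N_J$ of $\gg|J|/\log y_J$ integers $pm$, where $p>y_J^{1/2+c}$ is active and $m$ is a product of distinct passive primes exceeding $y_J^c$.
\end{enumerate}
\end{lem}

\begin{proof}
RH implies von Koch's estimate $\pi(t)=\operatorname{li}(t)+O(\sqrt t\log t)$. It also implies Selberg's estimate (see~\cite{SV77})
\[
\int_t^{2t}\Bigl(\sum_{u<p\le u+h}\log p-h\Bigr)^2du\ll ht\log^2t\qquad(1\le h\le t).
\]
Taking $h=t^\alpha/2$, we see that only $O(t^{2\delta}\log^2t)$ blocks in $[t,2t]$ contain fewer than $|J|/(3\log y_J)$ primes.

Declare each prime active with probability~$\frac12$, independently. Then (a) and (b) hold almost surely, by Hoeffding's inequality and the Borel--Cantelli lemma. Each integer supplied by Lemma~\ref{lem:sieve} has $O(1)$ prime factors, so it has the form in~(c) with probability $\gg1$. A given prime divides $O(|J|y_J^{-c})$ of these integers. By McDiarmid's inequality, (c) fails for~$J$ with probability $O(\exp(-y_J^{c/2}))$, so (c) also holds almost surely.
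\end{proof}

We fix such a partition from now on. The multiples of an integer $a\le H$ are evenly spread in an interval of length~$H$. The next lemma says that we can go slightly beyond~$H$ if $a$ is averaged over a short range.

\begin{lem}\label{lem:divisors}
Let $I$ be an interval of length $H\asymp x^\alpha$ whose elements are $\asymp x$, and let $x^{0.22}\le A\ll x^\lambda$. There is a set $\cX\subset I$ with $\#\cX\ll x^{0.28}$, empty if $A\le x^{1/2-10\gamma}$, with the following property. If $e\ge1$ is an integer, $N\gg A^\alpha$, and $K\subset[A,2A]$ is an interval of length at most~$N$, then
\[
\#\{(a,k)\in K\times(I\setminus\cX)\colon ea\mid k\}\ll N\Bigl(\frac H{eA}+x^{-\gamma}\Bigr).
\]
\end{lem}

\begin{proof}
We may assume that $N\asymp A^\alpha$ and that $\delta_1=H/(eA)$ is less than $\frac18$. Fix $y\in I$ and put $F=y/(eA)$, so that $F\ll x^\lambda\le A^{2.3}$. Each $a$ occurs in at most one pair, and then $\|y/(ea)\|\le\delta_1$.

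Suppose first that $A\le x^{1/2-10\gamma}$. The theorem of Branton and Sargos (see \cite[Chapter~5]{Bo12}) states that if $|\varphi''|\asymp\Lambda$ on an interval of length~$N$, then $\|\varphi(a)\|\le\delta_1$ for $O(N\delta_1+N\Lambda^{1/3}+(\delta_1/\Lambda)^{1/2}+1)$ integers~$a$ in it. Here $\Lambda=F/A^2$ and $(\delta_1/\Lambda)^{1/2}\ll Ax^{-1/4}\ll Nx^{-\gamma}$. This suffices if $F\le A^{1.8}$. If $F>A^{1.8}$, the third derivative test \cite[Chapter~2]{GK91} gives
\[
\sum_{a\in K}\exp\Bigl(\frac{2\pi ihy}{ea}\Bigr)\ll N\Bigl(\frac{hF}{A^3}\Bigr)^{1/6}+N^{1/2}\Bigl(\frac{hF}{A^3}\Bigr)^{-1/6}\ll NA^{-0.04}\qquad(1\le h\le x^\gamma),
\]
and we apply the Erd\H os--Tur\'an inequality.

Now suppose that $A>x^{1/2-10\gamma}$. If $e\ge x^{30\gamma}$, then $k/(ea)$ takes $O(1+Nx/(eA^2))=O(Nx^{-\gamma})$ values. Each value arises from $O(1+HA/x)=O(1)$ integers~$a$.

For smaller $e$, call $a\in[A,2A]$ exceptional if $\|hy/(ea^2)\|\le x^{-0.23}$ for some $h\le x^\gamma$ and $e<x^{30\gamma}$. Since $x^{-31\gamma}\le hy/(ea^2)\le x^{22\gamma}$, there are $O(Ax^{31\gamma-0.23})$ exceptional~$a$. Let $\cX$ be the set of their multiples in~$I$. Divide $K$ into pieces of length $x^{0.24}$. On a piece that contains an unexceptional integer we have $\|hy/(ea^2)\|\ge\frac12x^{-0.23}$ throughout. The exponential sums over that piece are then $O(x^{0.23})$ by the Kusmin--Landau inequality, and the Erd\H os--Tur\'an inequality again finishes the proof.
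\end{proof}

\subsection{Matrices that are polynomials in noise}

Consider a fixed sequence of random steps, each attached to a prime, with $O(1)$ steps for each prime. A \emph{noise variable at~$p$} is a sum of uniformly bounded real martingale differences, one from each step attached to~$p$. Let $z_{p,e}$ be noise variables at~$p$, where $e$ runs over a set of $O(1)$ labels. We study
\begin{equation}\label{eq:chaos}
G=\sum_SA_S\prod_{(p,e)\in S}z_{p,e}.
\end{equation}
Here the $A_S$ are deterministic matrices with $x^{O(1)}$ rows and columns. The primes in each set~$S$ are distinct and have product $x^{O(1)}$.

Given a partition $S=S'\sqcup S''$ of every~$S$, the corresponding \emph{flattening} is the matrix with entry $|A_S(a,b)|$ in row $(a,S')$ and column $(b,S'')$, and zeros elsewhere. The next lemma adapts an iteration due to Haagerup and Pisier~\cite{HP93}; see also~\cite{BLNvH}.

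\begin{lem}\label{lem:chaos}
For fixed $K$, with probability $1-O(x^{-K})$ the norm $\|G\|$ is at most $x^\eta$ times the largest norm of a flattening. In particular it is at most $x^\eta(\sum_{S,a,b}|A_S(a,b)|^2)^{1/2}$.
\end{lem}

\begin{proof}
Let $z$ be a mean-zero random vector in $[-C,C]^E$, and let $\Phi$ be convex. Then $\E\Phi(z)\le\E\Phi(CE\epsilon)$, where $\epsilon$ is a vector of independent signs. Indeed, $z$ is the average of $E$ mean-zero vectors lying on the coordinate axes, and each of these satisfies the inequality.

Write $\|G\|_q=(\E\operatorname{tr}|G|^q)^{1/q}$. For each~$p$, the matrix $G$ is affine in $(z_{p,e})_e$. Apply the inequality above to the steps, from the last to the first, and then once more to the sum of the steps at each prime. This reduces the estimation of $\|G\|_q$ to the case in which the $z_{p,e}$ are independent signs multiplied by a constant.

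Consider the part of degree~$j$. Group its terms according to the pair $(p,e)\in S$ with the largest prime, so that it becomes $\sum z_{p,e}G_{p,e}$. This is a sum of martingale differences $d_n$. For $q\ge2$, the inequality of Pisier and Xu \cite[Theorem~2.1]{PX97} states that
\[
\Bigl\|\sum d_n\Bigr\|_q\le C_q\max\Bigl\{\Bigl\|\Bigl(\sum d_n^*d_n\Bigr)^{1/2}\Bigr\|_q,\Bigl\|\Bigl(\sum d_nd_n^*\Bigr)^{1/2}\Bigr\|_q\Bigr\}.
\]
Up to a constant, these are the norms of the block column and the block row formed from the $G_{p,e}$. Both are polynomials of degree $j-1$. After $j$ iterations we reach deterministic matrices, each dominated entrywise by a flattening. Since $j\ll\log x/\log\log x$, we find that $\|G\|_q$ is at most $x^{O(1/q)+o(1)}$ times the largest norm of a flattening. Now apply Markov's inequality with a large fixed~$q$.
\end{proof}

\section{Construction of the function}\label{sec:constr}

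\subsection{A general strategy}

We choose the signs $f(p)$ at random, with a small bias in each block that cancels the composite numbers of the block. One hopes for $F_f(x)\approx x^{\alpha/2}$, which is why we need $\alpha<\frac12$. This causes two difficulties.

First, RH does not exclude blocks without primes. In a bad block we therefore place a temporary correction on composite numbers. Later we replace it by changing the signs of a few large primes that divide those numbers.

Second, the signs are no longer independent, and the biases of the small primes carry too much information to be treated as a perturbation. We treat those biases as an arbitrary vector of known $\ell^2$-norm, and we expand the biases of the large primes explicitly.

\begin{notn}\label{notn:measures}
For a good block $J$, let $\nu_J$ be the uniform probability measure on its active primes, and put $\omega_J=\omega_J^\pm=0$.

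For a large bad block $J$, with $y=y_J$, let $\widetilde J$ be the shortest union of blocks that immediately follows~$J$ and has length at least $y^{3/4}$. Let $\nu_J$ be uniform on the active primes of~$\widetilde J$, and let $\omega_J^+$ be uniform on $\mathcal N_J$. Let $\omega_J^-$ be the law of $qm$, where $pm$ has law $\omega_J^+$ and $q$ is uniform among the active primes with $qm\in\widetilde J$. Put $\omega_J=\omega_J^+-\omega_J^-$.

Whenever we write an element of the support of $\omega_J$ as $pm$, the prime $p$ is its largest prime factor. Thus $p>y^{1/2+c}$ and $m\le2y^{1/2-c}$.
\end{notn}

For bad blocks, parts (a) and (c) of Lemma~\ref{lem:partition} give
\begin{gather}
\omega_J^+\ll y^{-\alpha}\log y,\qquad\nu_J+\omega_J^-\ll y^{-3/4}\log^2y,\label{eq:flat}\\
\sum_p\omega_J^+(pm)=\sum_p\omega_J^-(pm)\ll\frac{\log y}m,\qquad\sum_{n\le t}(\nu_J-\omega_J^-)(n)\ll y^{-c/3}.\label{eq:match}
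\end{gather}

Choose endpoints of blocks $X_0<X_1<\cdots$ with $X_i^{1+\eta}\le X_{i+1}\le2X_i^{1+\eta}$. By Lemma~\ref{lem:partition}(b), we may require that no $X_i$ lies in $[y_J,y_J+2y_J^{3/4}]$ for a bad block~$J$. We take $X_0$ large in terms of~$\delta$; implied constants do not depend on it. We call $(X_i,X_{i+1}]$ \emph{stage~$i$}. Let $r$ be the least integer with $(1+\eta)^r\ge1+c'$, so that
\[
X_j^{1+c'}\le X_{j+r}\le X_j^{1+2c'}.
\]

\subsection{The algorithm}

At the start of stage~$i$ we have a multiplicative function $f_i$ supported on squarefree numbers, with $f_i(p)=\pm1$ for $p\le X_i$ and $f_i(p)=0$ otherwise. We also have temporary corrections $V_j$, supported in stage~$j$. Put
\[
h_i=f_i*\Bigl(\iota+\sum_{i-r<j<i}V_j\Bigr),
\]
where $V_j=0$ for $j<0$.

\begin{alg}\label{alg}
For $p\le X_0$, let $f_0(p)=f^\circ(p)=\xi_p$ be independent uniform signs, and put $b_p=0$. Then perform the following two steps for $i=0,1,2,\dots$.

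\emph{Extension.} Let $g_i$ be the restriction of $-f_i^{-1}*(h_i1_{(X_i,\infty)})$ to stage~$i$. Go through the blocks~$J$ of the stage in increasing order, and put
\begin{equation}\label{eq:Y}
Y_J=\sum_{k\in J}g_i(k)-\sum_{p\in J^-}\xi_p .
\end{equation}
Here $J^-$ is the preceding block, and the second sum is omitted for the first block of the stage. If $|Y_J|>y_J^\theta$, halt. Otherwise, for each $p\in J$, draw a sign $f^\circ(p)$ with mean
\[
b_p=\sum_{J'}Y_{J'}\nu_{J'}(p),
\]
and put $\xi_p=f^\circ(p)-b_p$. (Only $J$ and earlier blocks of the stage contribute to~$b_p$.) At the end of the stage put $V_i=\sum_JY_J\omega_J$, and extend $f_i$ by these signs to a multiplicative function~$f$.

\emph{Replacement $j=i+1-r$} (omitted if $j<0$). With $J$ running over stage~$j$, put
\[
\overline U_j(p)=\sum_J|Y_J|\sum_m(\omega_J^++\omega_J^-)(pm),\qquad U_j(p)=\sum_mV_j(pm)f(m)-\overline U_j(p)f(p).
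\]
Independently for each~$p$, flip the sign $f(p)$ with probability $-\frac12f(p)U_j(p)\in[0,\overline U_j(p)]$. The change in $f(p)$ is $U_j(p)+\xi_{j,p}$, where $\xi_{j,p}$ has mean zero. The resulting function is $f_{i+1}$.
\end{alg}

If the algorithm halts, all later martingale differences are taken to be zero. While it runs, Lemma~\ref{lem:partition}(b) and equation~\eqref{eq:flat} give
\begin{equation}\label{eq:U}
\sum_{\substack{J\text{ bad}\\\text{in stage }j}}|Y_J|\le X_j^{1/4+3\delta},\qquad\|\overline U_j\|_1,\|V_j\|_1\le2X_j^{1/4+3\delta},\qquad\|\overline U_j\|_\infty,\|V_j\|_\infty\le X_j^{-1/4+5\delta}.
\end{equation}
Also $|U_j|\le2\overline U_j$, and $\overline U_j$ is supported on active primes in $(X_j^{1/2+c},X_{j+1}]$. Thus each prime takes part in $O(1)$ steps, and
\begin{equation}\label{eq:bstar}
b_p^*:=|b_p|+\sum_j|U_j(p)|\le p^{-1/4+6\delta},\qquad\sum_j\sum_n\frac{|U_j(n)|+|V_j(n)|}{\sqrt n}\le1 .
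\end{equation}
In particular the probabilities in the algorithm lie in $[0,1]$. At any moment, the current sign at~$p$ has the form
\begin{equation}\label{eq:split}
z_p+b_p+\sum_jU_j(p),\qquad z_p=\xi_p+\sum_j\xi_{j,p}.
\end{equation}
Here and in~\eqref{eq:bstar}, $j$ runs over the replacements made so far. Note that $z_p$ is a noise variable at~$p$.

\subsection{Reduction to three propositions}

Put $\lambda_0=\lambda+\eta/2$ and $\lambda_{i+1}=\lambda_i+(\log X_i)^{-1/3}$, so that $\lambda_i\le\lambda+\eta$. Let $\cH(i)$ be the statement that the algorithm reaches stage~$i$ and that
\begin{enumerate}[(i)]
\item $\sum_{p\le X_i}b_p^2p^{-\lambda_i}\le1-2^{-i}$;
\item each replacement $j$ made so far has flipped at most $X_j^{1/4+4\delta}$ primes;
\item $|F_{h_i}(x)|\le(2-2^{-i})X_0x^{\theta'}$ for $1\le x\le X_i$.
\end{enumerate}
By Azuma's inequality, with probability at least $0.9$ every subinterval $I$ of every block~$J$ above~$X_0$ satisfies
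\begin{equation}\label{eq:azuma}
\Bigl|\sum_{p\in I}\xi_p\Bigr|\le y_J^{\alpha/2}\log y_J .
\end{equation}
Each of the following implications holds outside an event of probability $O(X_i^{-\delta/2})$.

\begin{prop}\label{prop:short}
If $\cH(i)$ holds, then $|\sum_{k\in I}g_i(k)|\le\frac12y_J^\theta$ for every subinterval $I$ of every block $J$ of stage~$i$.
\end{prop}

\begin{prop}\label{prop:energy}
If $\cH(i)$ and~\eqref{eq:azuma} hold and the algorithm does not halt in stage~$i$, then $\sum_{X_i<p\le X_{i+1}}b_p^2p^{-\lambda_{i+1}}\le2^{-i-1}$.
\end{prop}

\begin{prop}\label{prop:replace}
Suppose that the algorithm reaches replacement $j=i+1-r$, and put $h=f*(\iota+V_j+\dots+V_i)$. Suppose that $|F_h(x)|\le2X_0x^{\theta'}$ for $x\le X_j$. Then the replacement flips at most $X_j^{1/4+4\delta}$ primes, and
\[
|F_{h_{i+1}}(x)-F_h(x)|\le X_0x^{\theta'}X_j^{-c/10}\qquad(x\le X_{i+1}).
\]
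\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With positive probability, \eqref{eq:azuma} and all three propositions hold for every~$i$. We show that $\cH(i)$ then holds for every~$i$. The case $i=0$ is trivial.

Assume $\cH(i)$. By Proposition~\ref{prop:short} and~\eqref{eq:azuma}, the algorithm does not halt in stage~$i$. Let $P_i$ be equal to $f^\circ$ on the primes of stage~$i$ and to zero elsewhere, and let $h$ be as in Proposition~\ref{prop:replace}. On $[1,X_{i+1}]$ we have
\[
h=h_i+f_i*(P_i+V_i)=h_i1_{[1,X_i]}+f_i*(P_i+V_i-g_i).
\]
Now $P_i+V_i=\xi+\sum_JY_J(\nu_J+\omega_J)$. For a good block, the mass of $\nu_J+\omega_J$ up to a point beyond~$J$ is~$1$. For a bad block it is $1+O(y_J^{-c/3})$ by~\eqref{eq:match}, and there are at most $X_i^{3\delta}$ bad blocks. Summing~\eqref{eq:Y} over the blocks before~$t$ therefore gives $\sum_{k\le t}(P_i+V_i-g_i)(k)\ll t^\theta$. It follows that
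\[
F_h(x)=F_{h_i}(X_i)+O(x^{\theta+\eta})\qquad(X_i<x\le X_{i+1}).
\]
Since $\theta+\eta<\theta'$, Propositions~\ref{prop:energy} and~\ref{prop:replace} now give $\cH(i+1)$.

For each $p$ the sequence $f_i(p)$ is eventually constant. Let $f$ be the limiting M\"obius-like function. For fixed~$x$ and large~$i$ we have $h_i=f$ on $[1,x]$, so $|F_f(x)|\le2X_0x^{\theta'}$. This proves the main assertion with $\delta_0=\delta^2/4$.

Changing the sign at one prime multiplies $D_f(s)$ by a Dirichlet series that converges absolutely for $\sigma>0$, which preserves the bound. Finally, Azuma's inequality shows that almost surely $\sum_{p\le x}z_p\chi(p)p^{it}\ll_\chi\sqrt x\log x$ for all $|t|\le x$. The last assertion follows from this, \eqref{eq:bstar}, and~\eqref{eq:split}.
\end{proof}

\section{Sums over short intervals}\label{sec:short}

In this section we prove Proposition~\ref{prop:short}. We assume $\cH(i)$ and put $x=y_J$. The idea is to write the sum as a bilinear form, with half of the unknown biases on each side, and to bound the random matrix between them. The same device is used to refute random XOR formulas (see~\cite{GKM22}).

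The \emph{size} of a number $N$ is $\log N/\log x$. All variables will lie in dyadic ranges, so their sizes are fixed up to terms $o(1)$, which we suppress. We apply Lemma~\ref{lem:chaos} only to a deterministic list of $x^{O(1)}$ polynomials, so we may assume that its conclusion holds for all of them.

\subsection{Expansion into diagrams}

\begin{defn}
A \emph{diagram} consists of a rooted tree with $O(1)$ nodes and root~$0$, together with $O(1)$ \emph{legs}. Each leg $e$ is attached to a nonempty set $O_e$ of nodes. There are integer variables $k_u$ of size $\ell_u$ for the nodes, $a_u\asymp k_u$ for the nodes $u\ne0$, and $n_e\asymp N_e$ for the legs. There are also fixed lengths $H_0\asymp k_0^\alpha$ and $H_u\gg k_u^\alpha$.

A \emph{configuration} is a choice of the variables in which $k_0$ lies in a fixed interval of length~$H_0$, and
\[
k_u=\prod_{v\text{ child of }u}a_v\prod_{e\colon u\in O_e}n_e,\qquad|k_u-a_u|\le H_u\quad(u\ne0).
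\]
The \emph{value} of the diagram is
\[
\Sigma=\prod_uH_u^{-1}\sum_{\text{configurations}}W\prod_e\phi_e(n_e),
\]
where $W$ is a deterministic function of the configuration with $|W|\le1$. We say that the diagram has \emph{deficit} at most~$\Delta$ if $|\Sigma|^2\le x^{\Delta-\alpha\ell_0}$.

Each diagram has a parameter $\ep\le\eta$, bounded below in terms of~$\delta$. Every leg satisfies $|\phi_e|\le x^{o(1)}$ and is of one of six kinds.
\begin{itemize}
\item \emph{Noise}: $\phi_e(n)=\prod_{p\mid n}z_{p,e}$ for noise variables $z_{p,e}$. The weight $W$ vanishes unless the product of all noise legs is squarefree.
\item \emph{Link}: $\#O_e\ge2$ and $\phi_e=1$.
\item \emph{Thin}: either $\#O_e\ge2$ and $\phi_e$ has $O(N_e^\kappa)$ nonzero values, or $\phi_e$ has one nonzero value.
\item \emph{Square}: $O_e=\{u\}$ and $\phi_e$ is the indicator function of the squares. Each node has at most one such leg. Its size is at most $2\eta\ell_u$ if $u\ne0$, and at most $2\eta$ if $u=0$.
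\item \emph{Bias}: $\#O_e=1$ and $\sum_{n\le t}\phi_e(n)^2\ll t^{\lambda+\eta}$. Either the leg has size at most $\ep^2$, or $\phi_e$ is multiplicative and supported on squarefree $x^{\ep^2}$-smooth numbers.
\item \emph{Repair}: $O_e=\{u\}$ and $\phi_e=U_j$ for some~$j$. If $u\ne0$, then $k_u\ge X_j^{1+c'}$.
\end{itemize}
The diagram is \emph{proper} if the last inequality also holds when $u=0$.
\end{defn}

The sizes of the legs, counted once for each node to which they are attached, add up to~$\ell_0$. The corresponding statement holds in every subtree.

\begin{lem}\label{lem:expand}
The quantity $x^{-\alpha}\sum_{k\in I}g_i(k)$ is a linear combination of values of proper diagrams with $\ell_0=1$. The diagrams come from a deterministic list of length $x^{O(1)}$, and the coefficients have total modulus $x^{o(1)}$. In each diagram, the nodes of size at most~$\ep$ whose parents have size at least $0.21$ have total size at most~$\eta$.
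\end{lem}

\begin{proof}
When $f_j^{-1}(m)f_j(n)$ is nonzero, it equals $\pm f_j(mn/q)$. Here $q\le m^2$ is the largest square dividing $mn$, and the sign is deterministic. Hence
\begin{equation}\label{eq:g}
g_j(k)=\sum_{k=qna}W(q,n,a)f_j(n)\Bigl(\iota+\sum_{j-r<j'<j}V_{j'}\Bigr)(a),
\end{equation}
where $q\ll k^{2\eta}$ is a square and $W$ is deterministic and bounded by the divisor function of~$k$. We call $a$ an \emph{atom} if $a>1$.

By~\eqref{eq:flat} and~\eqref{eq:Y}, if $a$ lies in stage~$j$, then each of $b_a$ (for prime~$a$) and $V_j(a)$ is a sum of $O(1)$ expressions
\begin{equation}\label{eq:open}
\frac1H\sum_{|k-a|\le H}W(a,k)g_j(k)\qquad\text{or}\qquad\frac1H\sum_{|k-a|\le H}W(a,k)\xi_k .
\end{equation}
Here $H\asymp a^\alpha$ or $H\asymp a^{3/4}$, and $W\ll\log^2a$ is deterministic. In the second expression, $k<a$ is a prime of stage~$j$. To \emph{open} $b_a$ or $V_j(a)$ is to substitute these expressions. This creates a child node with $a_u=a$ and $k_u=k$.

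Start with a root carrying $g_i(k_0)$. Expand every $g_j$ that appears by~\eqref{eq:g}, and treat the primes and atoms of each term in decreasing order. Opening introduces only smaller primes and atoms, so all occurrences of a prime are present when it is treated.

Let $Z$ be the largest $X_j\le x^{\ep^2}$, or $Z=x^{\ep^2}$ if there is none. Primes and atoms are \emph{large} if they exceed~$Z$, and \emph{small} otherwise. We need to specify $\ep$ only after treating everything above $x^{1/5}$. At that moment the untreated primes and atoms have total size at most~$1$. So for some $\ep=\eta^{3^t}$ with $0\le t\le2/\eta$, those in $[x^{\ep^2/2},x^{2\ep}]$ have total size at most~$\eta$. We sort the terms by the least such~$t$. This gives the last assertion of the lemma.

A large atom is opened, and a small atom becomes a bias leg. Now let $p$ be a prime, and let $O$ be the set of nodes that carry a factor $f_j(p)$ or~$\xi_p$.

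If $\#O=1$, we use~\eqref{eq:split}. The term $z_p$ or $\xi_p$ goes to a noise leg. If $p$ is small, the remaining terms go to a bias leg. If $p$ is large, we open $b_p$, and each $U_j(p)$ becomes a repair leg. The condition $k_u\ge X_j^{1+c'}$ holds because replacement~$j$ precedes the stage of~$u$.

If $\#O\ge2$, first replace each $f_j(p)$ by $f^\circ(p)$. The error is bounded and vanishes unless $p$ has been flipped; it goes to a thin leg attached to~$O$. What remains is a product of $\#O$ factors, each equal to $f^\circ(p)$ or $f^\circ(p)-b_p$. This product is a noise variable plus its conditional mean $A(b_p)$, where $A$ is a polynomial with the parity of~$\#O$. The noise variable goes to a noise leg attached to~$O$. We treat $A$ as follows.
\begin{itemize}
\item The constant term gives a link attached to~$O$.
\item A linear term occurs only if $\#O$ is odd. We assign $b_p$ to one node of~$O$, where it is opened or sent to a bias leg as before. The other occurrences form a link.
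\item Higher terms occur only if some factor is~$\xi_p$. Then $p$ is large, since $Z$ does not divide a stage. These terms are $O(p^{-1/2+12\delta})$, vanish at passive primes, and are constant on the active primes of each block. A dyadic range $p\asymp P$ meets $O(P^\lambda)$ blocks. So their discrete Fourier expansion in the block index has coefficients of total modulus $O(P^{\lambda/2-1/2+12\delta})=O(1)$. Each Fourier mode is deterministic and gives a link attached to~$O$.
\end{itemize}

Along a branch of the tree the stage strictly decreases, except when a linear term is opened below a node carrying~$\xi_p$. Each exception creates a link containing a large prime, so there are $O(\ep^{-2})$ exceptions. There are $O(1)$ stages between $Z$ and~$x$, and $O(\ep^{-2})$ nodes at each depth. Hence the tree has $O(1)$ nodes.

Finally, fix the stage of every node and restrict to dyadic ranges. Multiply together the primes that received the same treatment at the same nodes, keeping the repair legs separate. All conditions and weights introduced along the way are deterministic and $x^{o(1)}$, and we absorb them into~$W$.

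By $\cH(i)$, the sum of $p^{-\kappa}$ over flipped primes is at most~$1$. By $\cH(i)$ and~\eqref{eq:bstar}, we have $\sum_p(b_p^*)^2p^{-\lambda-\eta}\ll1$. Rankin's trick now gives the required bounds for thin legs and multiplicative bias legs. For small atoms the bound follows from~\eqref{eq:U}.
\end{proof}

\subsection{Cutting a diagram}

A bias leg can be split into two or three bias legs whose sizes are prescribed to within $O(\ep^2)$: list its prime factors in order, and put the resulting conditions into~$W$. We use this freely.

The \emph{items} at a node~$u$ are its children, its bias legs, and its repair legs. Let $d_u$ be their total size, and let $w_u$ be the total size of the repair legs. Let $\pi_u$ be the size of the thin legs at~$u$, $\sigma_u$ that of the square leg, and $\rho_u$ that of the noise legs and links. Thus
\[
\ell_u=d_u+\pi_u+\sigma_u+\rho_u .
\]

\begin{defn}
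A \emph{cut} labels each node \emph{central}, \emph{left}, or \emph{right}, and labels each bias or repair leg \emph{left} or \emph{right}. The root is central. All items at a left node are left, and all items at a right node are right. At each central node, one repair leg may instead be \emph{pinned}. Thin legs and square legs are always pinned.

For a central node~$u$, let $a_u^L$ and $a_u^R$ be the total sizes of its left items and its right items.
\end{defn}

Given the labels of the nodes, fix two orderings. The \emph{left scan} first visits the left nodes, children before parents, and then the other nodes, parents before children. The \emph{right scan} is defined symmetrically.

Suppose that every noise leg is factored as $n_e=n_e^Ln_e^R$, with the factors in dyadic ranges. Let $m_u^L$ be the sum of $\pi_u+\sigma_u$, the sizes of the factors $n_e^L$ at~$u$, and the sizes of the links at~$u$ that are attached to an earlier node of the left scan. Define $m_u^R$ symmetrically, except that a link counted in $m_0^L$ is not counted in $m_0^R$.

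A link attached to $t$ nodes is counted $t-1$ times in each scan. The exception at the root can occur only if $t\ge3$. Hence
\begin{equation}\label{eq:m}
\begin{gathered}
m_u^L,\,m_u^R\le\ell_u-d_u,\qquad m_0^L+m_0^R\le\rho_0+2\pi_0+2\sigma_0,\\
\sum_u(m_u^L+m_u^R-2\pi_u-2\sigma_u)\ge\sum_u\rho_u .
\end{gathered}
\end{equation}
Put
\[
\Gamma_u(a,m)=a+\alpha m-\min(\alpha\ell_u,a+m)=\max\{a+\alpha(m-\ell_u),-\lambda m\}.
\]
For $m\le\ell_u-d_u$ we have
\begin{equation}\label{eq:Gamma}
\Gamma_u(a,m)\le\max\{a-\alpha d_u,-\lambda m\}\le2\delta a+(a-d_u/2)^+ .
\end{equation}
For a left or right node put $\Delta_u=-(w_u+\pi_u)/3$. For a central node put
\begin{multline}\label{eq:Delta}
\Delta_u=\Gamma_u(a_u^L,m_u^L+s)+\Gamma_u(a_u^R,m_u^R+s)+\lambda\sigma_u-\tfrac c3\pi_u\\
-(\tfrac12-20\delta)(w_u-s)+(\tfrac12+6\delta)R-\alpha s .
\end{multline}
Here $s=R=0$ unless a repair leg $U_j$ is pinned at~$u$. In that case $s$ is its size and $R$ is the size of~$X_j$.

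\begin{lem}\label{lem:cut}
For any cut, the deficit is at most $\max\sum_u\Delta_u+O(\eta)$. The maximum is over the sizes of the factors of the noise legs.
\end{lem}

\begin{proof}
Fix the pinned legs by the triangle inequality. Then $\Sigma$ becomes a bilinear form, with one vector $\prod\phi_e$ indexed by the left legs and the other by the right legs. Its matrix has the form~\eqref{eq:chaos}. We bound the form by the product of the three norms, so it does not matter that the vectors depend on the noise.

The squared $\ell^1$-norms of the pinned legs and the squared $\ell^2$-norms of the vectors contribute a power of~$x$ to $|\Sigma|^2$. If $\beta_u$ is the size of the bias legs at~$u$, then by~\eqref{eq:U} the exponent is at most
\begin{equation}\label{eq:cost}
\sum_u\bigl((\lambda+\eta)\beta_u+18\delta(w_u-s)+\kappa\pi_u+\sigma_u+(\tfrac12+6\delta)R\bigr).
\end{equation}

By Lemma~\ref{lem:chaos} it remains to bound the flattenings. We split each one according to the ranges of the factors $n_e^L,n_e^R$. By Schur's test, the squared norm of a piece is at most its largest row sum times its largest column sum. A row sum is at most $\prod H_u^{-1}$ times the number of configurations with given pinned legs, left legs, and factors $n_e^L$. We count these along the left scan.
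\begin{itemize}
\item At a left node~$u$, choose the legs that are not yet known. This determines $k_u$, and leaves $O(H_u)$ choices for~$a_u$. The known legs have size at least $\beta_u+w_u+m_u^L$. So a left subtree of size~$\ell$ contributes the exponent $\ell-\sum(\beta_u+w_u+m_u^L)$.
\item At any other node, $k_u$ lies in a known interval of length $O(H_u)$ and is divisible by the product $E$ of the known factors. There are $O(H_u/E+1)$ choices for~$k_u$, and $x^{o(1)}$ ways to factor it. This contributes the exponent $-\min(\alpha\ell_u,a_u^L+m_u^L+s)$ at a central node, and at most $-\alpha m_u^L$ at a right node.
\end{itemize}
Column sums are bounded in the same way along the right scan. Finally, \eqref{eq:m} gives
\[
\alpha\ell_0\le\alpha\sum_u(\beta_u+w_u+m_u^L+m_u^R-\pi_u-\sigma_u).
\]
Add this to~\eqref{eq:cost} and to the exponents from the two scans, charging the size of each left or right subtree to its central parent. A left node contributes at most
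\[
\eta\beta_u-(\lambda-18\delta)w_u-\lambda(m_u^L-\sigma_u)+(\kappa-\alpha)\pi_u\le\Delta_u+\eta\beta_u ,
\]
and similarly for a right node. A central node contributes at most~\eqref{eq:Delta} plus $\eta\beta_u$.
\end{proof}

The next lemma gives a cut that loses only $O(\delta)$ and gains from every repair leg. We call it the \emph{standard cut}.

\begin{lem}\label{lem:standard}
There is an absolute constant $c_1>0$ with the following property. Let $u\ne0$ be a central node. Then the subtree at~$u$ can be cut so that
\[
\sum_v\Delta_v\le2\delta\Bigl(\ell_u-\sum_{v\text{ central}}(\ell_v-d_v)\Bigr)-c_1\sum_v(w_v+\pi_v)+O(\eta\ell_u+\ep^2),
\]
where $v$ runs over the subtree. The same holds for $u=0$, with error $O(\eta)$ if the diagram is proper and $O(\eta+\delta w_0)+c_1w_0$ in general.
\end{lem}

\begin{proof}
We cut so that every central node has at most one central child. Drop the subscript~$u$, and ignore the term $\lambda\sigma$ for the moment. It is enough to arrange that
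\begin{equation}\label{eq:goal}
\Delta\le2\delta(a^L+a^R)-c_1(w+\pi)
\end{equation}
at each central node, with an error $O(\ep^2)$ at the last one.

Suppose first that no repair leg has size greater than $d/2$. List the items, beginning with the largest repair leg. Put them on the left until the next item would take the total beyond $d/2$, and put all items after that one on the right. If this crossing item is a child, make it central. If it is a bias leg, split it so that the sides are equal. If it is a repair leg, its size is at most $w/2$; put it on the lighter side, which then has size at most $d/2+w/4$. In all three cases \eqref{eq:goal} follows from~\eqref{eq:Gamma}.

Now suppose that a repair leg $U_j$ has size $s>d/2$, so that $w<2s$. Put all the other items, of total size $t=d-s$, on the right. Write $m^R=m'+m''$, where $m''$ comes from the noise legs. Note that $m'$ depends only on the labels of the nodes and the scans.

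If we put the repair leg on the left, then \eqref{eq:Gamma} gives
\[
\Delta+\tfrac c3\pi\le(\lambda s-\alpha t)+\max\{\lambda t-\alpha s,-\lambda m'\}-(\tfrac12-20\delta)s\le-\alpha\min(s,t+m')+O(\delta s).
\]
This suffices if $t+m'\ge c's/4$. It also gives the weaker bound claimed at the root of a diagram that is not proper.

If $t+m'<c's/4$, we pin the repair leg. Since $m^L\le\ell-d-m''$, we have
\begin{align*}
\Gamma(0,m^L+s)&\le\max\{-\alpha m'',-\lambda s\},\\
\Gamma(t,m^R+s)&\le\max\{c's/4+\alpha(s+m''-\ell),-\lambda s\}.
\end{align*}
Using $s+m''\le\ell$, we obtain
\[
\Delta+\tfrac c3\pi\le\tfrac14c's+\tfrac12R-\min(\alpha\ell,s)+O(\delta s).
\]
Here $\ell\ge(1+c')R$ and $(\frac12+c)R\le s\le1.1R$. The right side is therefore at most $-c's/6$, and \eqref{eq:goal} follows.

It remains to account for $\lambda\sigma$. Let $\ell'$ be the size of the central child, or~$0$ if there is none. If $\ell'>\lambda\ell$, then $a^L+m^L<\alpha\ell$, so $\Gamma(a^L,m^L)=-\lambda m^L\le-\lambda\sigma$. Otherwise $\sigma\le2\eta\ell=O(\eta(\ell-\ell'))$, and these errors telescope. At the root, $\sigma\le2\eta$ in any case.
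\end{proof}

\subsection{The root}

The standard cut gives deficit about $2\delta$, whereas we need less than~$\delta$. The saving comes from a more careful treatment of the root.

\begin{proof}[Proof of Proposition~\ref{prop:short}]
We show that every diagram from Lemma~\ref{lem:expand} has deficit at most
\begin{equation}\label{eq:target}
\delta-2\delta^2+O(\eta).
\end{equation}
This gives $\sum_{k\in I}g_i(k)\ll x^{1/4-\delta^2+O(\eta)}$, which proves the proposition. By Lemma~\ref{lem:standard}, we may assume that $\sum_uw_u=O(\delta)$.

\smallskip\emph{Merging a large child with the root.}
Suppose that $\ell_0>0.49$ and that the root has a child~$v$ with $a_v\ge k_0^\lambda$. Put $m=k_0/a_v\asymp M$, so that $M\ll H_0$. The integer $k_vm$ lies in a fixed interval of length $L\asymp MH_v\gg M^\lambda H_0$. When the other variables are fixed, $a_v$ takes $O(H_0/M)$ values. Summing over~$a_v$ therefore merges $v$ with the root and replaces $(H_0H_v)^{-1}$ by $O(L^{-1})$.

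Fix the square leg of the old root and all legs attached to both $0$ and~$v$. Together they contribute a square $t^2$ to $k_vm$, with $t\asymp T\ll M$, and they can be chosen in $O(T)$ ways. At any other nodes to which they are attached, they become thin legs with one value. The new root variable $k_vm/t^2$ lies in an interval of length $O(L/T^2)$, which we cover by intervals of length $H_0'=H_0T^{-2\alpha}$. We obtain diagrams with values $\Sigma'$ such that
\[
|\Sigma|\le x^{o(1)}\,T\,\frac{H_0'+L/T^2}{L}\max|\Sigma'|\le x^{o(1)}T^{-\alpha}\max|\Sigma'| .
\]
The root variable has shrunk by a factor $T^2$, so a bound for the deficits of the new diagrams gives the same bound for the old one. We repeat this operation for as long as possible.

For the resulting diagram, Lemma~\ref{lem:standard} gives deficit at most $2\delta d_0-c_1\pi_0+O(\delta^2)$. So we may assume that $d_0>0.49$ and $\pi_0=O(\delta)$. Now replace $x$ by $x^{\ell_0}$. This multiplies all sizes and the deficit by a factor between $1$ and $2.1$, so it suffices to prove~\eqref{eq:target} when $\ell_0=1$. We drop the subscript~$0$.

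Every child of the root now has size at most~$\lambda$. Every node that was merged had original size greater than $0.21$. So by Lemma~\ref{lem:expand}, apart from children of total size $O(\eta)$, the root has $O(1/\ep)$ children. Call these \emph{major}. Let their sizes be $\ell_1\ge\ell_2\ge\cdots$, with sum~$\tau$.

Below every central child of the root we use the standard cut. Thus if the central children have total size~$s$, the deficit is at most the largest value of
\begin{equation}\label{eq:root}
\Gamma(a^L,m^L)+\Gamma(a^R,m^R)+2\delta s+O(\eta).
\end{equation}

\smallskip\emph{Case 1: $\rho+\tau<2\delta$.}
Here we use no cancellation. The bias, thin, and repair legs at the root have total size at least $2\alpha-O(\eta)$, and the last two kinds have size $O(\delta)$. After splitting bias legs, we can choose two disjoint groups of these legs, with products $n_j\asymp N_j$ satisfying $x^{\alpha-O(\eta)}\le N_j\le x^\alpha$ for $j=1,2$. Let $\Phi_j$ be the convolution of the $|\phi_e|$ in group~$j$, so that $\|\Phi_j\|_2^2\le x^{o(1)}N_j^{\lambda+\eta}$. Sum over the rest of the tree trivially, parents before children. By the Cauchy--Schwarz inequality,
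\[
|\Sigma|\le\frac{x^{o(1)}}{H_0}\sum_{k_0}\sum_{n_1n_2\mid k_0}\Phi_1(n_1)\Phi_2(n_2)\le x^{o(1)}\prod_{j=1}^2\frac{\|\Phi_j\|_2}{\sqrt{N_j}}\le x^{-\alpha^2+O(\eta)}.
\]
Since $\alpha-2\alpha^2=\delta-2\delta^2$, this is~\eqref{eq:target}.

\smallskip\emph{Case 2: $\rho+\tau\ge2\delta$ and $\tau\le0.45$.}
Make all major children central. The bias legs have size at least $0.03$, so we can arrange that $a^L$ and $a^R$ both equal $(d-\tau)/2+O(\eta)$. By~\eqref{eq:m}, the quantity~\eqref{eq:root} is at most
\[
\Bigl(\delta-\frac{\rho+\tau}2+\alpha\rho^L\Bigr)^++\Bigl(\delta-\frac{\rho+\tau}2+\alpha\rho^R\Bigr)^++2\delta\tau+O(\eta)
\]
for some $\rho^L,\rho^R\ge0$ with $\rho^L+\rho^R\le\rho$. According as none, one, or both of the brackets are positive, this is at most $O(\eta)$ more than
\[
0.9\delta,\qquad\delta-\delta(\rho+\tau),\qquad\text{or}\qquad2\delta-\lambda(\rho+\tau).
\]
Each of these is at most $\delta-2\delta^2$.

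\smallskip\emph{Case 3: $\ell_1+\ell_2\le0.45<\tau$.}
Make the $j$ largest children central, where $j\ge2$ is maximal subject to $s=\ell_1+\dots+\ell_j\le0.45$. The other children have size at most $s/2$, and so $s>0.3$. We can distribute the remaining items so that $a^L,a^R\le d/2-s/4<\alpha d$. By~\eqref{eq:Gamma}, the deficit is at most $0.9\delta+O(\eta)$.

\smallskip\emph{Case 4: $\ell_1+\ell_2>0.45$ and $\ell_1\le d/2+\gamma/4$.}
Since $\ell_1>0.22$, Lemma~\ref{lem:divisors} applies to the largest child. If $\ell_2>\frac12-\frac\gamma8$, we apply it to the second child as well. Let $\cX$ be the union of the exceptional sets.

First consider the configurations with $k_0\notin\cX$. Suppose that one of these children, $v$, is on the left. In the left scan, choose $a_v$ together with $k_0$, and apply Lemma~\ref{lem:divisors} with $e$ equal to the product of the other known factors. This replaces $\min(\alpha,a^L+m^L)$ by $\min(\alpha+\gamma,a^L+m^L)$. The term $\Gamma(a^L,m^L)$ in~\eqref{eq:root} may then be omitted, provided that $a^L\le d/2+\gamma/2$. The same applies on the right.

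If $\ell_2>\frac12-\frac\gamma8$, put the second child on the right and everything else on the left. Both terms $\Gamma$ may be omitted, and the deficit is $O(\eta)$.

Otherwise, put items on the left, beginning with the largest child, until the next would take the total beyond $d/2+\gamma/4$. Make the crossing item central if it is a child, split it at that point if it is a bias leg, and put it on the left if it is a repair leg. Put the rest on the right. Then $a^L\le d/2+\gamma/2$ and $a^R\le\alpha d$. The deficit is at most $2\delta\ell_2+O(\eta)\le\delta-\delta\gamma/4+O(\eta)$.

Now consider the configurations with $k_0\in\cX$. These exist only if $\ell_1\ge\frac12-10\gamma$, and then $d\ge1-21\gamma$. Make the largest child central and put all other items on the right. In the left scan the root contributes at most $x^{o(1)}\#\cX/H_0\le x^{-1/5}$. So $\Gamma(0,m^L)$ may be replaced by $\alpha m^L-\frac15\le11\gamma-\frac15$. Also $\Gamma(a^R,m^R)\le11\gamma$, so the deficit is negative.

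\smallskip\emph{Case 5: $\ell_1>d/2+\gamma/4$.}
Make the largest child central and put all other items on the right. Then $a^L=0$ and $a^R\le\alpha d-\gamma/5$, so both terms $\Gamma$ are at most zero. If $m^L+m^R\ge\gamma/5$, then their sum is at most $-\gamma/20$ by~\eqref{eq:Gamma}, and \eqref{eq:root} is negative.

Suppose instead that $m^L+m^R<\gamma/5$. Since $\ell_1\le\lambda$, we have $1-d\ge2\gamma/5$. So the root has links of total size at least $\gamma/5$ that are counted in neither $m^L$ nor~$m^R$. All other nodes of such a link are central, and so they lie in the subtree of the largest child. Lemma~\ref{lem:standard} now bounds $\sum_u\Delta_u$ by $2\delta(\ell_1-\gamma/5)+O(\eta)\le\delta-\delta\gamma/3$.

\smallskip
These cases cover all possibilities, and \eqref{eq:target} follows because $\delta$ is small in terms of~$\gamma$.
\end{proof}

\section{The biases and the replacements}\label{sec:rest}

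\subsection{The mean square of the biases}

The bound for the biases is used again at every later stage. We therefore cannot afford to lose even a small fixed power of~$X_i$ here.

\begin{proof}[Proof of Proposition~\ref{prop:energy}]
Put $X=X_i$, and consider the blocks of stage~$i$ with $y\le y_J<2y$. Bad blocks contribute $O(X^{-1/2+4\delta})$ to any $b_p$, by \eqref{eq:flat} and~\eqref{eq:U}. So \eqref{eq:Y} and~\eqref{eq:azuma} give
\[
\sum_J\sum_{p\in J}b_p^2\ll(y^\lambda+E)\log^3X,\qquad E=\sum_J\frac1{|J|}\Bigl|\sum_{k\in J}g_i(k)\Bigr|^2 .
\]
By the definition of $\lambda_{i+1}$, it suffices to prove that $E\le y^{\lambda_i}\exp(O(\sqrt{\log X}))$.

By Fourier inversion, for $n\le X^2$ the cutoff $1_{n>X}$ is a superposition of the functions $n^{i\tau}$ with $|\tau|\le X^4$, of total mass $O(\log X)$, up to a negligible error. So we may replace $g_i$ by $f_i^{-1}*(h_in^{i\tau})$. Write the Dirichlet series of this function as $Z(s)B(s)$, where
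\[
B(s)=\prod_{p\le X}\bigl(1+b_p(p^{i\tau}-1)p^{-s}\bigr)=\sum_d\frac{B_d}{d^s}.
\]
By $\cH(i)$ we have $\sum|B_d|^2d^{-\lambda_i}\le e^4$. For $\sigma\ge\frac12+\frac\eta4$, equations \eqref{eq:bstar} and~\eqref{eq:split} give
\[
|Z(s)|\ll\exp\Bigl|\sum_{p\le X}z_p(p^{i\tau}-1)p^{-s}\Bigr|.
\]
Apply Azuma's inequality on a fine grid. Outside an event of probability $O(X^{-1})$, we obtain $|Z(s)|\le\exp(O(\sqrt{\log X}))$ for all $\frac12+\frac\eta4\le\sigma\le2$, $|t|\le X^{10}$, and $|\tau|\le X^4$.

By duality, it suffices to bound the sum of the coefficients of $ZB$ against a step function~$\psi$ of $L^2$-norm~$1$ that is constant on each of our blocks. We place its jumps at half-integers. Put $T=y^\lambda$ and $\widetilde\psi(s)=\int\psi(u)u^{s-1}du$. By Plancherel's theorem, $\int|\widetilde\psi(s)|^2dt\ll y^{2\sigma-1}$. Moreover, $s\widetilde\psi(s)$ is an exponential sum whose frequencies are spaced $\gg1/T$ apart. So the mean value theorem of Montgomery and Vaughan~\cite{MV74} gives
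\[
\int_{T'\le|t|\le2T'}|\widetilde\psi(s)|^2dt\ll y^{2\sigma-1}\,T/T'\qquad(T'\ge T).
\]
Only the terms $d\le3y$ of $B$ matter. Let $B_1$ contain those with $d\le T$, and $B_2$ the others. For $T'\ge T$, the same mean value theorem gives
\[
\int_{|t|\le2T'}|B_1(\tfrac12+\tfrac\eta4+it)|^2dt\ll T',\qquad\int_{|t|\le2T'}|B_2(\tfrac{1+\lambda_i}2+it)|^2dt\ll\frac{T'}T .
\]
Apply Perron's formula on $\sigma=2$, truncated at height $X^{10}$, and move the two integrals to these two lines. The Cauchy--Schwarz inequality on dyadic ranges of~$t$ yields
\[
E\le(Ty^{\eta/2}+y^{\lambda_i})\exp(O(\sqrt{\log X})).
\]
This is the required bound, since $Ty^{\eta/2}=y^{\lambda_0}$.
\end{proof}

\subsection{Replacing the temporary corrections}

It remains to show that the flips have almost the same effect on the partial sums as the correction that they replace.

\begin{proof}[Proof of Proposition~\ref{prop:replace}]
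Put $X=X_j$. The bound for the number of flips follows from~\eqref{eq:U} and Markov's inequality.

Nothing changes for $x\le X^{1/2+c}$, so let $x$ be an integer with $X^{1/2+c}<x\le X^{1+2c'}$. Put $L=x/X^{1/2+c}$. Then $L<X^{1/2}$, so for $t\le L$ we have $|F_f(t)|=|F_h(t)|\le2X_0t^{1/4}$. A product of two flipped primes, or of a flipped prime and an atom, exceeds~$x$. Hence
\[
F_{h_{i+1}}(x)-F_h(x)=\sum_p\bigl(U_j(p)+\xi_{j,p}\bigr)F_f(x/p)-\sum_nV_j(n)F_f(x/n)=E_1-E_2+E_3,
\]
where
\begin{gather*}
E_1=\sum_p\xi_{j,p}F_f(x/p),\qquad E_2=\sum_p\overline U_j(p)f(p)F_f(x/p),\\
E_3=\sum_{p,m}V_j(pm)\bigl(f(m)F_f(x/p)-F_f(x/pm)\bigr).
\end{gather*}
It suffices to show that each of these is $O(X_0x^{1/4}X^{-c/6})$, with probability $1-O(X^{-10})$. By~\eqref{eq:split}, for squarefree~$l$ we can write
\begin{equation}\label{eq:fl}
f(l)=\sum_{l=l_1l_2}z(l_1)\beta(l_2),\qquad z(l_1)=\prod_{p\mid l_1}z_p,\qquad\sum_{l_2\le t}\beta(l_2)^2\ll t^{1/2+12\delta}.
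\end{equation}
The last bound holds because $|\beta(l_2)|\le l_2^{-1/4+6\delta}$ by~\eqref{eq:bstar}.

\smallskip\emph{The sum $E_1$.}
Given the past, the $\xi_{j,p}$ are independent with total variance $O(X^{1/4+3\delta})$. Bernstein's inequality gives
\[
E_1\ll X^{1/8+2\delta}X_0L^{1/4}\le X_0x^{1/4}X^{-c/5}.
\]

\smallskip\emph{The sum $E_2$.}
By \eqref{eq:U} and~\eqref{eq:bstar}, replacing $f(p)$ by $z_p$ changes $E_2$ by $O(X_0x^{1/4}X^{-c/2+7\delta})$. For a bad block~$J$, put $\overline\omega(p)=\sum_m(\omega_J^++\omega_J^-)(pm)$. Then $\|\overline\omega\|_2^2\ll X^{-\alpha}\log^2X$.

Divide $[0,L]$ into intervals of length $\sqrt L$, and let $t_p$ be the left endpoint of the interval containing $x/p$. Then
\[
\sum_p\overline\omega(p)z_pF_f(x/p)=\sum_tF_f(t)\sum_{p\colon t_p=t}\overline\omega(p)z_p+\sum_p\overline\omega(p)z_p\sum_{t_p<l\le x/p}f(l).
\]
In the first term apply the Cauchy--Schwarz inequality in~$t$. In the second, insert~\eqref{eq:fl} and apply it in~$l_2$. By the last assertion of Lemma~\ref{lem:chaos}, both terms are $O(X_0X^{O(\delta)}L^{1/2}\|\overline\omega\|_2)$. Summing over~$J$ with weights $|Y_J|$, we obtain a total of
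\[
O(X_0X^{O(\delta)}L^{1/2})=O(X_0x^{1/4}X^{-c/3}).
\]

\smallskip\emph{The sum $E_3$.}
Fix a bad block~$J$, and put $y=y_J$, $A=x/y$, and
\[
K(m,l)=\sum_{p\le x/l}\omega_J(pm).
\]
By~\eqref{eq:match}, we have $K(m,l)\ll(\log y)/m$, and $K(m,l)=0$ unless $y<xm/l\le y+2y^{3/4}$. The first part of the contribution of~$J$ to $E_3$ is $Y_J\sum_{m,l}K(m,l)f(m)f(l)$.

If $l=am$ and $K(m,l)\ne0$, then $a\le A<y^c$. So $a$ is coprime to~$m$, and $f(m)f(l)=f(a)$. The terms with $m\mid l$ therefore add up to $\sum_n\omega_J(n)F_f(x/n)$, and they cancel the second part exactly.

In the other terms write $m=gm'$ and $l=gl'$ with $(m',l')=1$. Then $m'>1$, so $y^c<m'\le2y^{1/2-c}$. The primes dividing $m$ are passive, so for squarefree~$l$ we have $f(m)f(l)=z(m')f(l')$. The sum of $|K(gm',gl')|$ over~$g$ is $O((\log y)^2/m')$. For given~$m'$, the variable $l'\le Am'$ takes $O(1+Am'y^{-1/4})$ values.

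Restrict to $m'\asymp M$, insert~\eqref{eq:fl} for $f(l')$, and apply the Cauchy--Schwarz inequality in~$l_2$. By Lemma~\ref{lem:chaos}, the square of this part of the sum is
\[
\ll X^{O(\delta)}(AM)^{1/2}\Bigl(\frac1M+\frac A{y^{1/4}}\Bigr)\ll A^{1/2}(1+A)X^{-c/2+O(\delta)}\ll A^{1/2}X^{-2c/5}.
\]
Summing over $M$ and $J$, and using~\eqref{eq:U}, we conclude that
\[
E_3\ll X^{1/4+3\delta}(x/X)^{1/4}X^{-c/5}\log X\ll x^{1/4}X^{-c/6}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al26}
L.~Alp\"oge (with Claude).
Announcement of a proof of the Riemann hypothesis, with Lean formalization, 20 November 2026. \url{https://alpo.ge/remark.pdf}.

\bibitem{A20}
M.~Aymone.
A note on multiplicative functions resembling the M\"obius function.
{\em J. Number Theory}, 212:113--121, 2020.

\bibitem{A22}
M.~Aymone.
The Erd\H os discrepancy problem over the squarefree and cubefree integers.
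{\em Mathematika}, 68:51--73, 2022.

\bibitem{BLNvH}
A.~S. Bandeira, K.~Lucca, P.~Nizi\'c-Nikolac, and R.~van Handel.
Matrix chaos inequalities and chaos of combinatorial type.
arXiv:2412.18468.

\bibitem{BR21}
I.~Bochkov and R.~Romanov.
On zeroes and poles of Helson zeta functions.
arXiv:2106.15949.

\bibitem{Bo12}
O.~Bordell\`es.
{\em Arithmetic tales}.
Springer, London, 2012.

\bibitem{B24}
C.~Bueno.
Modified Dirichlet character sums over the $k$-free integers.
arXiv:2411.08268.

\bibitem{B26}
C.~Bueno.
Distribution of sums involving Dirichlet characters over the $k$-free integers.
arXiv:2602.23100.

\bibitem{EL31}
C.~J.~A. Evelyn and E.~H. Linfoot.
On a problem in the additive theory of numbers.
{\em Ann. of Math. (2)}, 32:261--270, 1931.

\bibitem{GK91}
S.~W. Graham and G.~Kolesnik.
{\em Van der Corput's method of exponential sums}.
Cambridge University Press, 1991.

\bibitem{GKM22}
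V.~Guruswami, P.~K. Kothari, and P.~Manohar.
Algorithms and certificates for Boolean CSP refutation: smoothed is no harder than random.
In {\em Proceedings of STOC 2022}.

\bibitem{HP93}
U.~Haagerup and G.~Pisier.
Bounded linear operators between $C^*$-algebras.
{\em Duke Math. J.}, 71:889--925, 1993.

\bibitem{IK04}
H.~Iwaniec and E.~Kowalski.
{\em Analytic number theory}.
American Mathematical Society, 2004.

\bibitem{KMPT21}
O.~Klurman, A.~P. Mangerel, C.~Pohoata, and J.~Ter\"av\"ainen.
Multiplicative functions that are close to their mean.
{\em Trans. Amer. Math. Soc.}, 374:7967--7990, 2021.

\bibitem{L26}
Liu.
On a complete written proof of the Riemann Hypothesis.
arXiv:2611.38136.

\bibitem{MY24}
G.~Martin and C.~H. Yip.
Oscillation results for the summatory functions of fake mu's.
arXiv preprint, November 2024.

\bibitem{MV74}
H.~L. Montgomery and R.~C. Vaughan.
Hilbert's inequality.
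{\em J. London Math. Soc. (2)}, 8:73--82, 1974.

\bibitem{PX97}
G.~Pisier and Q.~Xu.
Non-commutative martingale inequalities.
{\em Comm. Math. Phys.}, 189:667--698, 1997.

\bibitem{R69}
K.~Ramachandra.
A note on numbers with a large prime factor.
{\em J. London Math. Soc. (2)}, 1:303--306, 1969.

\bibitem{SV77}
B.~Saffari and R.~C. Vaughan.
On the fractional parts of $x/n$ and related sequences. II.
{\em Ann. Inst. Fourier}, 27(2):1--30, 1977.

\bibitem{S20}
K.~Seip.
Universality and distribution of zeros and poles of some zeta functions.
{\em J. Anal. Math.}, 141:331--381, 2020.

\end{thebibliography}

\end{document}
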